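\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\conv}{{\rm conv}}

\title{On the edge surface and the tritangent planes of a space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ranestad and Sturmfels on the
algebraic boundary of the convex hull of a general space curve. One product
of divisor classes yields both the degree of the edge surface and the number
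of tritangent planes. Irreducibility of the edge surface follows from two
pencils on the curve and the Hodge index theorem. Generality is expressed by
a single explicit condition on plane sections.
\end{abstract}

\maketitle

\section{Introduction}

A plane that supports a compact curve in $\R^3$ is tangent to the curve
wherever it meets it. The boundary of the convex hull is therefore governed
by the planes with two or three points of tangency. As a first example,
intersect an ellipsoid with a general cubic surface that meets it. The curve
has degree $d=6$ and genus $g=4$. The chords of contact of its bitangent
planes sweep out an irreducible surface of degree $54$, called the
{\em edge surface}, and there are $120$ complex tritangent planes. In terms of
$r=2d+2g-2=18$, these two numbers are
\begin{equation}
\label{eq:numbers}
r(d-3) \qquad \hbox{and} \qquad \tfrac16\,(r-8)\bigl(r^2-10r-24(g-1)\bigr).
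\end{equation}
Ranestad and Sturmfels \cite[Theorem 2.1]{RS} gave the corresponding result
for general curves of degree $d$ and genus $g$. The purpose of this note is
to prove their theorem directly.

The argument in \cite{RS} builds on the description of the boundary by
Sedykh \cite{Sed} and Seong {\it et al.}~\cite{SEJK}. It takes the number of
tritangent planes from De Jonqui\`eres' formula \cite[p.~359]{ACGH}, and the
degree of the edge surface from Arrondo {\it et al.}~\cite{ABT} and Johnsen
\cite{J}. A second derivation of that degree, in \cite[\S 5]{RS}, uses the
N\'eron--Severi group of the symmetric square of a generic curve, Hurwitz'
formula, and De Jonqui\`eres' formula again. Related counts, made with curves
on the square of the given curve, are found in Wall \cite{Wal}.
Irreducibility is asserted in \cite{RS} without an argument, and we know of
no earlier proof.

Our proof needs none of these enumerative results. It uses neither symmetric
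products nor focal surfaces, and no Chern classes other than those of line
bundles. We impose the tangencies one at a time. The second step gives the
class of the curve $B$ of pairs of points with coplanar tangents, and the
third step is a linear combination of three intersection numbers already
known from the second. Irreducibility is then read off from the class of $B$,
by means of the identity $r=2(d-2)+2(g+1)$.

Several ingredients are borrowed. Imposing contacts successively is the
method of Vainsencher \cite{Vai}, which follows work of Mattuck \cite{Mat};
our computation is a stripped-down case of it. The degree of the edge surface
is obtained as a product of two classes, as in \cite[Proposition 5.1]{RS},
and the constancy of the tangent plane along its rulings is classical
(see \cite[Proposition 5.5]{RS}). Bounding curves on a self-product by means
of pencils is a standard device \cite[\S 1.5]{Laz}, and so is the use of the
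Hodge index theorem to prove connectedness \cite{Ram}. What we add is the
single short computation and the irreducibility argument.

Section 2 states the theorem and reduces it to two facts about complex
curves, which are proved in Sections 3 and 4. This completes the proof.
Section 5 is a supplement. It checks that our meaning of ``general'' covers
the usual one, a general linear series on a curve with general moduli, and
also general complete intersections.

\section{The Algebraic Boundary of a General Curve}

Let $\bar C\subset\C\PP^3$ be a smooth, connected, non-planar curve of degree
$d$ and genus $g$, defined over a field $K\subset\R$. We assume that its set
$C$ of real points is non-empty and lies in $\R^3$. Then $C$ is compact, and
$d$ is even, so $d\geq4$. As in \cite{RS}, the {\em algebraic boundary}
$\partial_a\conv(C)$ is the $K$-Zariski closure of the boundary of the convex
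hull of $C$.

A {\em stationary bisecant} is a line joining two points of $\bar C$ whose
tangents are coplanar. The {\em edge surface} $E$ is the closure of the union
of these lines. A {\em tritangent plane} is a plane tangent to $\bar C$ at
three non-collinear points. If a plane $H$ cuts out the divisor
$H\cdot\bar C=\sum m_p\,p$, with all $m_p\geq 1$, we put
$R_H=\sum(m_p-1)\,p$. An effective divisor $R$ is {\em independent} if it
imposes $\deg R$ conditions on linear forms. Subdivisors of an independent
divisor are independent. We call the curve {\em general} if
\begin{equation}
\tag{G}
\hbox{$R_H$ is independent for every plane $H\subset\C\PP^3$.}
\end{equation}
Since $R_H$ lies in $H$, this says that $\deg R_H\leq3$, and that $R_H$ spans
$H$ if equality holds. For instance, no plane is tangent at four points, as
is also assumed in \cite{RS}.

\begin{theorem} \label{thm:main}
Let $C$ be a general curve as above, with $(d,g)\neq(4,1)$. Its edge surface
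is irreducible and has degree $2(d-3)(d+g-1)$. It has exactly
$$ 8\binom{d+g-1}{3}-8(d+g-4)(d+2g-2)+8g-8 $$
complex tritangent planes. The surface $\partial_a\conv(C)$ consists of the
edge surface, the tritangent planes that contain two-dimensional faces of
$\conv(C)$, and their conjugates over $K$. For $(d,g)=(4,1)$ both formulas
remain valid, and $\partial_a\conv(C)$ lies in the edge surface.
\end{theorem}

The wording in \cite{RS} does not single out the case $(4,1)$, and it does
not say which tritangent planes occur. Both qualifications are forced by
examples in that paper, which we recall after the proof.

\begin{proof}
Proposition \ref{prop:degree} gives the two numbers in the form
(\ref{eq:numbers}) and shows that $\bar C\subset E$. The second number is the
one stated, because
$$ r(r-2)(r-4)-12(r-6)(r+2g-2)+48(g-1)\,=\,(r-8)\bigl(r^2-10r-24(g-1)\bigr). $$
Irreducibility is Proposition \ref{prop:irred}. It remains to identify the
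boundary.

Let $W$ be the union of the planes of the two-dimensional faces of
$\conv(C)$. A boundary point $x$ lies on a supporting plane $H$, and then
$x\in\conv(H\cap C)$. The plane $H$ is tangent to $C$ at each of the finitely
many points of $H\cap C$. If these points span $H$, then $H$ is a tritangent
plane and is one of the planes in $W$. Otherwise $x$ lies on $C$ or on a
stationary bisecant. So $W$ is a finite union of tritangent planes, and the
boundary lies in $E\cup W$. For $d=4$ the set $W$ is empty, which settles the
case $(4,1)$.

Each face of dimension two is Zariski dense in its plane. To see that $E$
occurs as well, note that a linear function maximized over $C$ at $p$
annihilates the tangent direction at $p$. The space $(\R^3)^*$ is not a
finite union of proper subspaces, so infinitely many points of $C$ lie on the
boundary. Only finitely many of them lie in $W$. Hence
$\partial\conv(C)\setminus W$ is a non-empty open subset of a topological
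$2$-sphere. It cannot lie on an algebraic curve, so it is Zariski dense in
the irreducible surface $E$. The closure of the boundary over $\C$ is thus
$E\cup W$. Since $E$ is defined over $K$, closing up over $K$ adds only the
conjugates of the planes.
\end{proof}

\begin{example}[$d=4,\,g=1$]
The edge surface of an elliptic quartic is the union of the four quadric
cones containing it \cite[Example 2.3]{RS}. It has the predicted degree $8$
but is reducible. We shall see in Section 4 why this is the only exception.
\qed
\end{example}

\begin{example}[$d=6,\,g=0$]
By the computation in \cite[Example 4.4]{RS}, Morton's rational sextic has no
plane section $2p_1+2p_2+2p_3$ with all $p_i$ real. This persists under small
changes of the parametrization. Hence there are general sextics for which
none of the eight tritangent planes belongs to the algebraic boundary. \qed
\end{example}

\section{Counting Bitangent and Tritangent Planes}

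From now on $\bar C\subset\C\PP^3$ is any smooth, connected, non-planar curve
of degree $d\geq4$. We write $f(t)\in\C^4$ for a lift of a local
parametrization and $\ell$ for an equation of the plane $H$. Consider
$$ X_j\,=\,\bigl\{(H,p_1,\ldots,p_j)\,:\,H\cdot\bar C\geq 2p_1+\cdots+2p_j\bigr\}
\,\subset\,(\C\PP^3)^*\times\bar C^{\,j}. $$
This is a scheme with $2j$ local equations. Near a point $p$ of the curve
they say that $\ell(f(t))$ is divisible by $u^2$, where $u=\prod(t-t_i)$ and
$t_i$ runs over the coordinates of the $p_i$ near $p$. The expected dimension
of $X_j$ is $3-j$. Let $B$ be the image of $X_2$ in $\bar C\times\bar C$, and
let $\Delta$ be the diagonal.

\begin{lemma} \label{lem:smooth}
Assume {\rm (G)}. Then $X_2$ is smooth of pure dimension one, the map
$X_2\to B$ is bijective, and $B\cap\Delta$ is finite. The scheme $X_3$ is
finite and reduced, and it consists of six points for each tritangent plane.
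\end{lemma}

\begin{proof}
If two planes contained $2p+2q$, where possibly $p=q$, then some plane $H$ in
their pencil would contain $3p+2q$. Then $R_H\geq2p+q$, and $2p+q$ lies on a
line, contrary to (G). So $X_2\to B$ is bijective. At a point of $X_3$ we
have $R_H\geq p_1+p_2+p_3$. By (G), the $p_i$ are distinct and non-collinear,
and there is no further tangency. Each tritangent plane thus appears once for
each ordering of its three points.

Now take a tangent vector $(\dot\ell,\dot t_1,\ldots,\dot t_j)$ to $X_j$,
where $j\in\{2,3\}$ and $\dot\ell$ is a linear form modulo $\ell$. Center $t$
at one of the marked points $p$ and put $m=m_p$. Differentiating
$\ell(f)=u^2v$ gives $\dot\ell(f)\equiv2u\dot uv$ modulo $u^2$. Since
$\deg R_H\leq3$, there are only three cases:
$$
\begin{array}{lllll}
u=t, & m=2: & \dot\ell(f)\equiv-2v(0)\,\dot t_i\,t & \pmod{t^2}, & v(0)\neq0;\\
u=t, & m=3: & \dot\ell(f)\equiv0 & \pmod{t^2};\\
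u=t^2, & m=4: & \dot\ell(f)\equiv-2v(0)(\dot t_1+\dot t_2)\,t^3 & \pmod{t^4}, & v(0)\neq0.
\end{array}
$$
In each case $\dot\ell$ vanishes on $(m-1)p$. By (G), all these conditions
together are independent. Once $\dot\ell$ is given, the $\dot t_i$ at $p$
have at most $0$, $1$, $1$ free parameters in the respective cases, and this
number is $m-1-\deg u$. The tangent space therefore has dimension at most
$3-\sum\deg u=3-j$. So $X_j$ is smooth of the expected dimension. In the last
case $\dot\ell=0$ and $\dot t_1=-\dot t_2$, so $X_2$ is transversal to the
locus $p_1=p_2$.
\end{proof}

We compute in the cohomology of $(\C\PP^3)^*\times\bar C^{\,j}$. Let $h$ be
the hyperplane class of the first factor, $F_i$ the class of a point on the
$i$th copy of $\bar C$, and $\Delta_{ik}$ the class of the diagonal
$p_i=p_k$. The relations we need are
$$ h^4=F_i^2=0,\qquad \Delta_{ik}F_i=\Delta_{ik}F_k=F_iF_k,\qquad
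\Delta_{ik}^2=(2-2g)F_iF_k. $$
We abbreviate $F=F_1+F_2$, $\,r=2d+2g-2\,$ and $\,s=2r+8(g-1)$. On
$\bar C\times\bar C$ we have $F^2=F\cdot\Delta=2$.

\begin{proposition} \label{prop:class}
If $X_2$ and $X_3$ have the expected dimensions, then $[X_2]$ pushes forward
to the class $rF-4\Delta$ on $\bar C\times\bar C$, and $X_3$ has length
$(r-8)(r^2-4r-3s)$.
\end{proposition}

\begin{proof}
Put $D_j=\sum_{i<j}\Delta_{ij}$. On $X_{j-1}\times\bar C$, the section
$\ell(p_j)$ has class $h+dF_j$ and vanishes on $2D_j$. Divide it by the
equation of $2D_j$. Then $X_j$ is cut out by the quotient and by its
derivative along the last factor. On the zero scheme of the quotient, this
derivative is a well-defined section of the same line bundle twisted by the
canonical bundle of $\bar C$. In the expected dimension the equations form a
regular sequence. Hence $[X_j]=Q_1\cdots Q_j$, where
$$ Q_j\,=\,(h+dF_j-2D_j)\bigl(h+(d+2g-2)F_j-2D_j\bigr). $$
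Since $-2rF_j\Delta_{ij}+4\Delta_{ij}^2=-sF_iF_j$, these classes are
\begin{align*}
Q_1&=h^2+rhF_1,\\
Q_2&=h^2+h(rF_2-4\Delta)-sF_1F_2,\\
Q_3&=h^2+h(rF_3-4\Delta_{13}-4\Delta_{23})-sFF_3+8\Delta_{13}\Delta_{23}.
\end{align*}
The product of the first two is
$$ [X_2]\,=\,h^3(rF-4\Delta)+(r^2-4r-s)\,h^2F_1F_2. $$
This proves the first claim. It also shows that $h$, $F$ and $\Delta$ have
degrees $r^2-4r-s$, $\,2r-8$ and $s$ on $X_2$. Integrating $Q_3$ over the
last factor gives $(r-8)h-sF+8\Delta$. So the length of $X_3$ is
$$ (r-8)(r^2-4r-s)-s(2r-8)+8s\,=\,(r-8)(r^2-4r-3s). \qedhere $$
\end{proof}

\begin{proposition} \label{prop:degree}
Assume {\rm (G)}. Then $B$ has class $rF-4\Delta$, the edge surface contains
$\bar C$, and its degree and the number of tritangent planes are given by
{\rm (\ref{eq:numbers})}.
\end{proposition}

\begin{proof}
The class of $B$ and the number of planes follow from Lemma \ref{lem:smooth}
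and Proposition~\ref{prop:class}. Since $B\cap\Delta$ is finite, $E$ is the
union of the lines $\overline{pq}$ for $(p,q)\in B$, where $\overline{pp}$ is
the tangent line. It contains $\bar C$ because $B\cdot F_1=r-4>0$.

These lines form a $\C\PP^1$-bundle over $X_2$, with a map $\sigma$ onto $E$.
Every component of the bundle maps onto a surface, because a line contains
only finitely many pairs $(p,q)$. The Pl\"ucker vector $f(p)\wedge f(q)$
vanishes exactly on $\Delta$, and to first order. So the condition that
$\overline{pq}$ meets a given line has class $dF-\Delta$, and the image cycle
of $\sigma$ has degree
$$ (rF-4\Delta)(dF-\Delta)\,=\,2rd-2r-8d+4(2-2g)\,=\,2r(d-3). $$

It remains to show that $\sigma$ has degree two over each component of $E$.
Let $x$ be a general point of a component, and let $(H,p,q)\in X_2$ with
$x\in\overline{pq}$. Then $p\neq q$, and $H$ is not one of the finitely many
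tritangent planes. Locally $\sigma$ is given by $f(p)+\lambda f(q)$, and all
first derivatives of this vector are annihilated by $\ell$. By generic
smoothness, $H$ is the tangent plane of $E$ at $x$. So $x$ determines $H$,
and $H$ determines $\{p,q\}$. The preimages of $x$ are therefore given by
$(H,p,q)$ and $(H,q,p)$.
\end{proof}

\section{Irreducibility of the Edge Surface}

We use the Hodge index theorem in the following form \cite[V.1.9]{Ha}. On a
smooth projective surface, a divisor that is orthogonal to a divisor of
positive square either has negative square or is numerically trivial.

\begin{proposition} \label{prop:irred}
If {\rm (G)} holds and $(d,g)\neq(4,1)$, then $B$ and $E$ are irreducible.
\end{proposition}

\begin{proof}
Let $Z$ be a component of $B$ and choose $(p,q)\in Z$ with $p\neq q$. Suppose
that $\varphi:\bar C\to\C\PP^1$ has degree $e$ and
$\varphi(p)\neq\varphi(q)$. The divisor $\{\varphi(x)=\varphi(y)\}$ on
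$\bar C\times\bar C$ has class $eF$, and it contains $\Delta$ but not $Z$.
Hence $\Delta\cdot Z\leq e\,F\cdot Z$.

We apply this to two maps. The first is the projection from a secant
$\overline{ab}$, where $a,b\in\bar C$ are chosen so that $p,q,a,b$ are not
coplanar. It has degree at most $d-2$. The second is a non-constant function
whose only pole is at $p$. By Riemann--Roch there is one of degree at most
$g+1$. Since $F\cdot Z>0$, we obtain
$$ B\cdot Z\,=\,2\bigl((d-2)F-\Delta\bigr)\cdot Z
+2\bigl((g+1)F-\Delta\bigr)\cdot Z\,\geq\,0. $$
On the other hand,
$$ B^2\,=\,2r^2-16r+16(2-2g)\,=\,8\bigl((d+g-3)^2-4g\bigr)\,\geq\,8(g-1)^2, $$
with equality only for $d=4$. Thus $B^2>0$, since $(d,g)\neq(4,1)$.

The components of $B$ are pairwise disjoint, because $X_2$ is smooth and maps
bijectively onto $B$. So each of them satisfies $Z^2=B\cdot Z\geq0$, and one
of them has positive square. By the Hodge index theorem, any other component
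$Z$ would be numerically trivial, which contradicts $F\cdot Z>0$. Hence $B$
and $X_2$ are irreducible, and so is the image $E$ of $\sigma$.
\end{proof}

\section{Families of General Curves}

The word ``general'' is not defined in \cite{RS}. We now show that (G) holds
for the general member of the standard families. Results on the dimension of
loci of multiple tangency for curves with general moduli were obtained by
degeneration in \cite{Ung} and \cite{Far}. Here a first-order argument
suffices. Let $N$ denote the normal bundle of $\bar C$.

\begin{proposition} \label{prop:general}
Condition {\rm (G)} holds on a dense Zariski open subset of
\begin{enumerate}
\item[(a)] any component of the Hilbert scheme of smooth non-planar curves
that contains a curve with $H^1(\OO_{\bar C}(1))=0$ or with $H^1(N(-1))=0$;
\item[(b)] the family of smooth complete intersections of two surfaces of
given degrees $a,b\geq2$.
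\end{enumerate}
\end{proposition}

\begin{proof}
In (a), either vanishing is an open condition and implies $H^1(N)=0$. So the
curves satisfying it form a smooth variety $U$ with tangent spaces $H^0(N)$.
In (b), let $U$ be the space of pairs of equations of smooth complete
intersections.

For each list of multiplicities $m_i\geq2$ with $\sum m_i\leq d$, consider
the variety of tuples $(\bar C,H,p_1,\ldots,p_k)$ with $\bar C$ in $U$, with
distinct points $p_i$, and with $H\cdot\bar C\geq\sum m_ip_i$. Divide these
finitely many varieties into finitely many smooth locally closed pieces. By
generic smoothness \cite[III.10.7]{Ha}, we may shrink $U$ so that every piece
is submersive over $U$.

Fix $\bar C$ in $U$ and any plane $H$, and put $R=R_H$. Locally
$N=\OO^4/\langle f,f'\rangle$. Both $\ell(f)$ and $\ell(f')$ vanish on $R$,
so $\ell$ induces a surjection $N\to\OO_R(1)$. A tangent vector to $U$
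defines a normal field $\nu\in H^0(N)$, and it lifts to a deformation of $H$
and its points of tangency that retains the multiplicities. Differentiating
$\ell(f)=(t-t_i)^{m_i}v$ along this lift gives
\begin{equation}
\label{eq:lift}
\ell(\nu)\,=\,-\dot\ell \qquad \hbox{on } R .
\end{equation}
Thus every section of $\OO_R(1)$ of the form $\ell(\nu)$ is the restriction
of a linear form.

In (a), the kernel $N'$ of $N\to\OO_R(1)$ contains $N(-1)$. It also contains
the image of $\ker(\ell)\otimes\OO_{\bar C}(1)\simeq\OO_{\bar C}(1)^3$. Both
subsheaves have rank two, so either hypothesis gives $H^1(N')=0$. Every
section of $\OO_R(1)$ is then of the form $\ell(\nu)$, and $R$ is independent
by (\ref{eq:lift}).

In (b), suppose that $R$ has a minimal dependent subdivisor $R'$. It imposes
$\deg R'-1$ conditions on linear forms. The Hilbert function of a finite
scheme increases strictly until it reaches the length, so $R'$ imposes
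independent conditions on forms of each degree at least two. Since
$N=\OO_{\bar C}(a)\oplus\OO_{\bar C}(b)$, the tangent space of $U$ maps onto
$H^0(N|_{R'})$, and hence onto $H^0(\OO_{R'}(1))$. Now (\ref{eq:lift}) shows
that $R'$ is independent, a contradiction.
\end{proof}

By the Brill--Noether theorem, a curve with general moduli has a non-planar
embedding of degree $d$ in $\C\PP^3$ exactly when $4d\geq3g+12$. Such
embeddings are dense in a single component of the Hilbert scheme.

\begin{corollary}
For all $d\geq4$ and $g\geq 0$ with $4d\geq3g+12$, the general member of this
component satisfies {\rm (G)}.
\end{corollary}

\begin{proof}
For $d\geq g+3$ the general member has $H^1(\OO_{\bar C}(1))=0$, and (a)
applies. For $(d,g)=(6,4)$ it is the intersection of a quadric and a cubic,
and (b) applies. In all other cases we use Larson's theorem that the general
member has $H^1(N(-1))=0$ whenever $(d,g)\neq(6,4)$; see
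\cite[Theorem 1.5]{Lar} and its cohomological form in \cite[\S 1]{Lar}.
\end{proof}

\begin{remark}
A proper subvariety of a smooth irreducible real variety contains only a
nowhere dense set of its real points. So Theorem \ref{thm:main} applies to
almost all compact real curves in the families above. Some hypothesis beyond
smoothness is needed, as the Barth--Moore sextic in \cite[Example 3.5]{RS}
shows, and we do not claim that (G) holds somewhere on every component of the
Hilbert scheme. Without (G), Proposition \ref{prop:class} still gives both
formulas as counts with multiplicities whenever the dimensions are as
expected. This is the sense in which they follow from the enumerative results
used in \cite{RS}. \qed
\end{remark}

\end{document}
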